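\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CD}{\mathrm{CD}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{A Short Proof of the Optimality of Chain Decoding under a Primary ARQ Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A secondary user (SU) that shares a channel with a retransmitting primary user (PU) can store corrupted signals and resolve them later by interference cancellation. Michelusi, Popovski and Zorzi showed that four rules for selecting the SU packet, known as the \emph{chain decoding} protocol, maximize the SU throughput whatever the access policy. This paper gives a short proof of their theorem. Decoding is written as reachability from one vertex of a directed graph. The converse then follows because a tree of shortest paths never contains two opposite arcs. Achievability follows by exhibiting one suitable SU packet per ARQ cycle. The original proof relies on a recurrence condition, and we show by example that some such condition is necessary. When an SU packet can be decoded under PU interference with positive probability, no condition on the access policy is needed, and the protocol loses only $O(\log N)$ packets in expectation over $N$ slots.
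\end{abstract}

\section{Introduction}
In an underlay cognitive radio network, a secondary user (SU) may transmit on the channel of a primary user (PU) as long as the harm to the PU stays bounded. If the PU runs an automatic retransmission request (ARQ) protocol, the same interfering packet appears in several slots, and decoding it once cleans all of them. If the SU repeats some of its own packets too, one successful decoding can propagate through many ARQ cycles. Michelusi, Popovski and Zorzi \cite{MPZ} call this \emph{chain decoding} (CD).

\begin{example}\label{ex:intro}
The PU sends a packet $P$ twice, while the SU sends $S_1$ and then $S_2$. In both slots nothing is decoded, although either packet could be decoded if the other were known. In a third slot the PU is silent and the SU repeats $S_1$ successfully. The SU receiver now obtains $P$ from the first slot and $S_2$ from the second. Each of the three slots could support an SU packet, but only two packets are delivered, since one slot is spent on $P$.\qed
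\end{example}

Which packet should the SU send in each slot? The main theorem of \cite{MPZ} (Theorem~1 there) states that four fixed rules give an optimal answer under any access policy. Access and packet selection can therefore be designed separately. The proof fills Appendices B--E of \cite{MPZ}. Its converse compares the decodability of packets with and without certain sets of slots. Its achievability part verifies an exact one-slot recursion in five configurations of the buffer, against seven channel outcomes, while following the root of the decoding graph as it moves.

We replace both parts. For the converse, each decoded packet is charged to one slot along a shortest path, and the loss seen in Example~\ref{ex:intro} appears at once. For achievability, the quantity to be bounded from below is a maximum over SU packets, so it suffices to name one packet per cycle and count what it reaches. The recursion is not needed. The proof is complete in Appendices~\ref{app:main}--\ref{app:lower} and assumes no result of \cite{MPZ}.

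The theorem is printed in \cite{MPZ} without hypotheses, but the last step of its proof assumes that the buffered packets are released often enough. On degenerate channels the statement fails without such an assumption (Example~\ref{ex:counter}). Our Theorem~\ref{thm:main} covers every case in which the limit used in that step holds (Remark~\ref{rem:cover}). It also covers all access policies on every channel where an SU packet can be decoded under PU interference with positive probability.

We owe to \cite{MPZ} the model, the rules and the expression of the upper bound. Three ideas of its proof are also retained: treating idle slots as special channel outcomes, adding the potential of the root to the number of decoded packets, and looking back to the last release of that potential. Michelusi \cite{M18} later found the optimal access policy in closed form for a PU without deadlines. That paper takes the optimality of the rules from \cite{MPZ}, and notes informally that the root is eventually decoded because it is resent in every ARQ window. Our logarithmic bound quantifies this observation. We know of no proof of the theorem other than the original one.

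Earlier schemes that cancel interference within a single ARQ cycle are given in \cite{TN,JSAC}. Graph descriptions of iterative interference cancellation are standard in coded random access \cite{PLC}. A related scheme with buffered collisions is analyzed through a Markov chain in \cite{ZLS}, for a fixed retransmission rule.

Secs.~\ref{sec:model}--\ref{sec:opt} set out the model, the decoding graph and the optimization problem. Sec.~\ref{sec:protocol} states the rules and the theorem, and Sec.~\ref{sec:concl} concludes. The proofs follow in the appendices.

\section{System Model}\label{sec:model}
The model is that of \cite{MPZ}. A PU pair and an SU pair use fixed rates $R_p$ and $R_s$ in slots $n=0,1,\dots$. Their access decisions are $a_{P,n},a_{S,n}\in\{0,1\}$. The signal to noise ratios (SNRs) are $\gamma_p$ and $\gamma_s$ on the direct links, $\gamma_{ps}$ from the PU to the SU receiver, and $\gamma_{sp}$ from the SU to the PU receiver. The vector of SNRs is i.i.d.\ over slots, may have dependent entries, and is unknown to the transmitters when they act. Let $C(x)=\log_2(1+x)$.

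\subsection{PU system}
The PU serves a finite queue with i.i.d.\ arrivals, which are independent of the SNRs. Its state $(t_{P,n},d_{P,n},q_{P,n})$ starts at $(0,0,0)$. The entries are the number of past transmissions of the packet at the head of the queue, the number of slots since the first of them (zero if there is none), and the queue length. The PU transmits with a given probability that depends on this state and vanishes when the queue is empty. It succeeds if $R_p<C(\gamma_p/(1+a_{S,n}\gamma_{sp}))$. A packet leaves the queue when it succeeds, when it has been sent $R_{\max}$ times, or after $D_{\max}$ slots counted from its first transmission. The SU pair overhears the feedback $y_{P,n}\in\{\mathrm{ACK},\mathrm{NACK},\emptyset\}$, where $\emptyset$ indicates an idle PU, and can thus track $t_{P,n}$.

We let a \emph{cycle} begin in every slot with $t_{P,n}=0$. In particular, an idle slot between two PU packets is a cycle by itself. Every cycle has at most $D_{\max}$ slots. It has one PU packet (a dummy if the PU is idle), and this packet is sent in no other cycle.

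\subsection{SU system}
\subsubsection{Decoding outcomes}
After each slot the SU receiver feeds back an outcome $y_{S,n}\in\{1,\dots,7\}$. It is determined by which of the inequalities $R_s<C(\gamma_s)$ and $R_p<C(\gamma_{ps})$ hold:
\begin{itemize}
\item both: the outcome is $1$ if $R_s+R_p<C(\gamma_s+\gamma_{ps})$, and $7$ otherwise;
\item only the first: it is $2$ if $R_s<C(\gamma_s/(1+\gamma_{ps}))$, and $5$ otherwise;
\item only the second: it is $3$ if $R_p<C(\gamma_{ps}/(1+\gamma_s))$, and $6$ otherwise;
\item neither: it is $4$.
\end{itemize}
To account for idle users, define the \emph{type} of slot $n$ as
\begin{align}
z_n=\begin{cases}
y_{S,n}&\text{if both users transmit},\\
2&\text{if only the SU transmits and }y_{S,n}\in\{1,2,5,7\},\\
3&\text{if only the PU transmits and }y_{S,n}\in\{1,3,6,7\},\\
4&\text{otherwise}.
\end{cases}
\end{align}

\subsubsection{Access and labeling policies}
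The SU packet of slot $n$ has label $l_{S,n}$. It is either the \emph{new packet} $n_S$ or an earlier one, and $l_{S,n}=n_S$ by convention if the SU is idle. Let $h_n=(y_{P,i},y_{S,i},a_{S,i})_{i<n}$. An \emph{access policy} $\mu$ draws $a_{S,n}$, and a \emph{labeling policy} $\lambda$ draws $l_{S,n}$, with probabilities that depend on $n$, $h_n$ and the past labels.

\section{Chain Decoding}\label{sec:graph}
We describe the SU receiver by a directed graph. At the beginning of slot $n$, its vertices are the SU packets $0_S,\dots,n_S$, the PU packets of the cycles begun so far, and a \emph{source} $\ast$. Writing $S$ and $P$ for its SU and PU packets, slot $n$ adds the following arcs.
\[
\begin{array}{c|c|c|c|c|c|c|c}
z_n&1&2&3&4&5&6&7\\ \hline
\text{arc into }S&\ast\to S&\ast\to S& & &P\to S& &P\to S\\
\text{arc into }P&\ast\to P& &\ast\to P& & &S\to P&S\to P
\end{array}
\]
An arc $\ast\to x$ means that the slot yields $x$ with no side information. An arc $x'\to x$ means that it yields $x$ once $x'$ has been cancelled. The receiver of \cite{MPZ} buffers its signals and repeats these operations for as long as it can. Hence \emph{a packet is decoded exactly when it is reachable from $\ast$}. The CD graph of \cite{MPZ} is the subgraph on the undecoded packets.

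\begin{definition}
At the beginning of slot $n$, let $M_n$ be the number of decoded SU packets. The \emph{potential} of an undecoded SU packet is the number of undecoded SU packets reachable from it, itself included. The \emph{root} $\rho_n$ is the undecoded SU packet of largest potential, with ties going to the largest label, and $v_n$ is its potential.
\end{definition}
The new packet has potential $1$. Thus $v_n\ge1$, and $\rho_n=n_S$ whenever $v_n=1$.

\section{Performance Metrics and Optimization Problem}\label{sec:opt}
In slot $n$ the PU earns a reward vector $\mathbf r_{P,n}$, which is a given function of its state, its arrivals, the SNRs at its receiver and the two access decisions. Put
\begin{align}
\bar T_S(\mu,\lambda)=\liminf_{N\to\infty}\frac{\E[M_N]}{N},\qquad
\bar{\mathbf R}_P(\mu,\lambda)=\liminf_{N\to\infty}\frac1N\sum_{n<N}\E[\mathbf r_{P,n}].
\end{align}
The design problem is
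\begin{align}
\mathbf{P1}:\quad\max_{\mu,\lambda}\ \bar T_S(\mu,\lambda)\quad\text{subject to}\quad
\bar{\mathbf R}_P(\mu,\lambda)\ge\bar{\mathbf R}_{P,\min}.
\end{align}

By the \emph{trajectory} we mean the sequence of SNRs, arrivals, PU states, access decisions and feedback messages. It determines the cycles, the types and the PU rewards. As in \cite{MPZ}, labeling policies are compared with the access process held fixed. If $\mu$ does not read the labels this is automatic, since the law of the trajectory is then independent of $\lambda$.

For a general pair $(\mu,\lambda)$, let $\hat\mu$ be the access policy that transmits with probability $\PP_{\mu,\lambda}(a_{S,n}=1\mid h_n)$. It does not read the labels, and we may take $\hat\mu=\mu$ if $\mu$ does not. \emph{Under $\hat\mu$ and any labeling policy, the trajectory has the same law as under $(\mu,\lambda)$.} Indeed, in the joint law of the trajectory and the labels, the labels occur only in the factors contributed by $\mu$ and $\lambda$. These factors involve the trajectory only through the feedback and the SU access decisions. Summing their product over the labels therefore gives the product of the conditional probabilities that define $\hat\mu$. (This is the usual passage from mixed to behavioral strategies \cite{Kuhn}.)

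\section{Chain Decoding Protocol}\label{sec:protocol}
Let $P$ be the PU packet of the current cycle. The labeling policy $\lambda^{\CD}$ of \cite{MPZ} consists of four rules, of which the first three apply when the SU transmits.
\begin{itemize}
\item[\textbf{R1}] If $P$ is undecoded and neither of $P$ and $\rho_n$ is reachable from the other, send $\rho_n$.
\item[\textbf{R2}] If $P$ is undecoded and one of $P$ and $\rho_n$ is reachable from the other, send $n_S$.
\item[\textbf{R3}] If $P$ is decoded, send $\rho_n$.
\item[\textbf{R4}] When a cycle begins, delete the undecoded packets of earlier cycles that are not reachable from $\rho_n$.
\end{itemize}
A \emph{release} is a slot in which the root is sent and decoded. Let $\tau_N$ be the first slot of the cycle that contains the last release before slot $N$, with $\tau_N=0$ if there is none.

Call a slot \emph{useful} if it adds an arc into an SU packet, that is, if its type is $1$, $2$, $5$ or $7$. For an interval $I$ within a cycle, let $g(I)$ be its number of useful slots, and set
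\begin{align}\label{eq:u}
u(I)=\begin{cases}
g(I)&\text{if $I$ contains type $1$, $3$ or $6$},\\
g(I)-1&\text{if it contains none of these, but contains type $7$},\\
|\{n\in I:z_n=2\}|&\text{otherwise}.
\end{cases}
\end{align}
Note that $0\le u(I)\le g(I)$. The cycles divide $\{0,\dots,N-1\}$ into intervals, the last of which may be an incomplete cycle. Let $U_N$ be the sum of $u$ over these intervals. It depends on the trajectory alone.

\begin{thm}\label{thm:main}
Let $(\mu,\lambda)$ be any pair of policies. Suppose that at least one of the following holds:
\begin{itemize}
\item[(a)] $p\triangleq\PP(y_{S,n}\in\{1,2\})>0$;
\item[(b)] $\tau_N/N\to1$ almost surely under $(\hat\mu,\lambda^{\CD})$.
\end{itemize}
Then $\bar{\mathbf R}_P(\hat\mu,\lambda^{\CD})=\bar{\mathbf R}_P(\mu,\lambda)$ and
\begin{align}\label{eq:main}
\bar T_S(\mu,\lambda)\le\bar T_S(\hat\mu,\lambda^{\CD})=\liminf_{N\to\infty}\frac{\E[U_N]}{N}.
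\end{align}
Under (a), moreover, for every $N\ge1$,
\begin{align}\label{eq:regret}
\E_{\mu,\lambda}[M_N]-\E_{\hat\mu,\lambda^{\CD}}[M_N]\le D_{\max}\Big(1+\frac{1+\ln N}{p}\Big).
\end{align}
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:main}.
\end{proof}

Condition (a) concerns the channel only. It holds, for instance, under independent Rayleigh fading. On such a channel $\lambda^{\CD}$ is optimal for every access process, and $\mathbf{P1}$ reduces to a maximization over the access policy.

\begin{remark}\label{rem:cover}
Condition (b) follows from the limit used at the end of \cite[Appendix~B]{MPZ}. There an ARQ cycle includes the idle PU slots that follow it. Let $e_1<e_2<\cdots$ be the end times of those ARQ cycles in which a slot of type $1$ or $3$ precedes a useful slot. The limit is $\max\{e_i:e_i\le N\}/N\to1$, and it implies $e_i/e_{i+1}\to1$. The useful slot in question is a release, by R3, or by R1 if it is one of the trailing idle slots. So for $e_i\le N<e_{i+1}$ we have $\tau_N/N\ge e_{i-1}/e_{i+1}\to1$.
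\end{remark}

\begin{remark}
The equality in \eqref{eq:main} is the throughput formula of \cite[Theorem~3]{MPZ}. Let $I$ be the part of the current cycle before slot $n$, let $b$ be its number of slots of type $5$, and let $\chi$ be the indicator function. In the three cases of \eqref{eq:u}, respectively,
\[
U_{n+1}-U_n=\begin{cases}
\chi(z_n\in\{1,2,5,7\}),\\
\chi(z_n\in\{1,2,5,7\})+\chi(z_n\in\{1,3,6\}),\\
\chi(z_n\in\{1,2\})+b\,\chi(z_n\in\{1,3,6,7\}).
\end{cases}
\]
This is the virtual instantaneous throughput of \cite{MPZ}.
\end{remark}

The next example shows that the hypothesis of Theorem~\ref{thm:main} cannot simply be removed.

\begin{example}\label{ex:counter}
Take $R_s=R_p=1$ and constant SNRs with $\gamma_s=\gamma_{ps}=5/4$ and $\gamma_p<1$. Then $y_{S,n}=7$ for all $n$, and every PU transmission fails. Let one PU packet arrive per slot, let $R_{\max}=2$ and $D_{\max}=3$, and let a PU with a nonempty queue transmit unless $d_{P,n}=1$. If the SU always transmits, every cycle after slot $0$ has types $7,2,7$.

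Under $\lambda^{\CD}$ the second slot of each such cycle carries a new packet (Appendix~\ref{app:lower}, Step~2). Every arc from $\ast$ therefore ends in a packet with no other arc, and the throughput is $1/3$. Sending one packet in the first two slots and another in the third achieves $2/3$.

Nor is it enough that the times $e_i$ of Remark~\ref{rem:cover} be infinite in number, which is the ground given for the limit in \cite{MPZ}. Let the SU be silent in the first slot of the cycles numbered $2^j$, so that these have types $3,2,7$. The second labeling still achieves $2/3$. The protocol delivers at most $2\cdot2^j+O(1)$ packets by the end of cycle $2^j$ (Lemma~\ref{lem:upper} below), and then one per cycle until cycle $2^{j+1}$. Its throughput is at most $1/2$.\qed
\end{example}

\section{Conclusions}\label{sec:concl}
The optimality of chain decoding rests on two counts, both valid for every trajectory. No labeling can draw more than $u(I)$ packets from a cycle $I$. Under the four rules, the same cycle adds at least $u(I)$ to the number of packets that are decoded or reachable from the root. Probability is needed only to show that the root is decoded often enough.

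\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
We use two deterministic lemmas, proved in Appendices~\ref{app:upper} and~\ref{app:lower}. Both hold for every trajectory and every $N$.

\begin{lemma}\label{lem:upper}
For any sequence of labels, even one chosen non-causally, $M_N\le U_N$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Under $\lambda^{\CD}$, $M_N+v_N\ge U_N+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trajectory has the same law under $(\mu,\lambda)$ and $(\hat\mu,\lambda^{\CD})$, so the PU rewards agree, and so does $\E[U_N]$. By Lemma~\ref{lem:upper}, $\E[M_N]\le\E[U_N]$ under both pairs. It remains to show that $\E[U_N-M_N]=o(N)$ under $(\hat\mu,\lambda^{\CD})$.

If $n$ is the last release before $N$, Lemma~\ref{lem:lower} gives $M_N\ge M_n+v_n>U_n\ge U_{\tau_N}$. If there is no release, $U_{\tau_N}=0$. In either case,
\begin{align}\label{eq:gap}
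U_N-M_N\le U_N-U_{\tau_N}\le\sum_{n=\tau_N}^{N-1}a_{S,n},
\end{align}
because the SU transmits in every useful slot. The sum is at most $N-\tau_N$, which settles case (b) by bounded convergence.

In case (a), call the first SU transmission of a cycle a \emph{trial}. The earlier slots of that cycle have type $3$ or $4$, so its PU packet is decoded or has no arcs. By R3 or R1, a trial carries the root. Say that it \emph{succeeds} if $y_{S,n}\in\{1,2\}$, in which case it is a release. Whether a slot is a trial is decided independently of its SNRs, so each trial succeeds with probability $p$ given the past.

Let $L$ be the length of the final run of failures among the trials before slot $N$. The transmissions counted in \eqref{eq:gap} lie in at most $1+L$ cycles, so the sum is at most $D_{\max}(1+L)$. If $L\ge\ell\ge1$, then for some $i\le N$ the trials numbered $i,\dots,i+\ell-1$ all take place and fail. Hence $\PP(L\ge\ell)\le N(1-p)^\ell\le Ne^{-p\ell}$, and
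\[
\E[L]\le\int_0^\infty\min\{1,Ne^{-px}\}\,dx=\frac{1+\ln N}{p}.
\]
This proves \eqref{eq:regret} and \eqref{eq:main}.
\end{proof}

\section{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
\begin{proof}
Deleting packets cannot help the receiver, so keep all the arcs of slots $0,\dots,N-1$. For each decoded packet, select the last arc of a shortest path to it from $\ast$. A selected arc increases the distance from $\ast$, so the two arcs of a slot of type $7$ are never both selected. Charge each decoded SU packet to the slot that added its selected arc. Only useful slots are charged, each at most once.

Let $I$ be one of the intervals that define $U_N$, with PU packet $P$. We show that at most $u(I)$ of its slots are charged. This is clear if $I$ contains type $1$, $3$ or $6$. Otherwise every arc into $P$ comes from a slot of type $7$ in $I$. If $P$ is decoded, the slot that supplies its selected arc is useful but not charged, which leaves at most $g(I)-1=u(I)$ charges. If $P$ is undecoded, only slots of type $2$ can be charged, and there are at most $u(I)$ of them. Summing over $I$ gives $M_N\le U_N$.
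\end{proof}

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
\begin{proof}
Put $w_n=M_n+v_n$. By the definition of the root,
\begin{align}\label{eq:max}
w_n=\max_{k}\ \big|\{\text{SU packets reachable from }\{\ast,k\}\text{ at the beginning of slot }n\}\big|,
\end{align}
where $k$ ranges over the SU packets. Adding vertices or arcs cannot lower this maximum, and R4 deletes nothing that is reachable from $\{\ast,\rho_n\}$. So $w_n$ is non-decreasing and is unaffected by R4. Since $w_0=1$, it suffices to show that $w$ grows by at least $u(I)$ over any initial interval $I$ of a cycle.

Let $P$ be the PU packet of the cycle. Split $I$ into three parts, any of which may be empty. The \emph{head} is the longest initial run of types $2$ and $4$. The \emph{middle} $J$ continues up to and including the first slot of type $1$ or $3$, or to the end of $I$ if there is no such slot. The \emph{tail} is the rest. By \eqref{eq:u},
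\[
u(I)=g(\text{head})+u(J)+g(\text{tail}).
\]

\emph{Step 1: each useful slot of the head or tail raises $w$.}
In the head $P$ has no arcs, and in the tail it is decoded. By R1 or R3, a useful slot $n$ of either part carries the root, and it decodes the root. Thus $w_{n+1}\ge M_{n+1}+1\ge w_n+1$.

It remains to treat a nonempty middle $J$. Let $m$ be its first slot and let $r=\rho_m$. As $P$ still has no arcs, the SU sends $r$ if it transmits in slot $m$.

\emph{Step 2: every slot $n>m$ of $J$ has $l_{S,n}=n_S$.}
Assume this for the slots strictly between $m$ and $n$. None of the slots $m,\dots,n-1$ has type $1$ or $3$. In particular, slot $m$ has type $5$, $6$ or $7$, and joins $r$ and $P$ by an arc. Each slot of type $2$ has added an arc from $\ast$ to a new packet that has no other arc. All the remaining arcs added since the beginning of slot $m$ join $P$ with $r$ or with other new packets.

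Hence only the packets of the slots of type $2$ have been decoded in this period. So $P$ and $r$ are undecoded, and the potential of $r$ has not fallen. An undecoded SU packet that does not reach $P$ can use none of the added arcs, so its potential is the same as in slot $m$, or is $1$ if the packet is newer. It follows that $\rho_n$ reaches $P$, or is still $r$, or has potential $1$ and equals $n_S$. In the first two cases R2 selects $n_S$. In the third, R1 and R2 both select $n_S$.

\emph{Step 3: $w$ grows by at least $u(J)$ over $J$.}
If $J$ contains only types $2$, $4$ and $5$, its $u(J)$ slots of type $2$ come after slot $m$ and decode distinct new packets. Taking $k=r$ in \eqref{eq:max} gives the claim.

Otherwise, let $Y$ be the set of SU packets sent in the useful slots of $J$. By Step~2, $|Y|=g(J)$. Each of these packets has an arc from $\ast$ or from $P$. Choose $k$ by the first line that applies:
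\begin{itemize}
\item if slot $m$ has type $3$ or $6$, let $k=r$;
\item if $J$ contains type $1$ or $3$, let $k$ be the new packet of the slot after $J$;
\item if $J$ contains type $6$, let $k$ be the SU packet of such a slot;
\item otherwise, let $k$ be the SU packet of a slot of type $7$ in $J$.
\end{itemize}
In the first three lines $k\notin Y$, and in the last $k\in Y$. So $|Y\cup\{k\}|=u(J)+1$ by \eqref{eq:u}. In every line $P$ is reachable from $\{\ast,k\}$ at the end of $J$, and therefore so is all of $Y\cup\{k\}$. This set contains $r$, because slot $m$ is either useful or of type $3$ or $6$.

Consequently $\{\ast,k\}$ also reaches the $w_m-1$ SU packets other than $r$ that $\{\ast,r\}$ reached at the beginning of slot $m$. None of these lies in $Y\cup\{k\}$, whose members other than $r$ have labels larger than $m$. By \eqref{eq:max}, the value of $w$ after $J$ is at least
\[
(w_m-1)+(u(J)+1)=w_m+u(J).\qedhere
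\]
\end{proof}

\end{document}
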